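\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Lip}{\mathrm{Lip}}

\title{On stationary processes generated by partitions of\\
geometrically ergodic transition probability matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be a stationary, ergodic process with denumerably many values, and let
$p(w)$ be the probability of the word $w$. The process has \emph{finite rank}
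if the infinite matrix $(p(uv))_{u,v}$ has. Functions of finite Markov chains
have finite rank, and so have the records of repeated measurements on a
finite-dimensional quantum system.

We prove that every such process of finite rank is generated by a partition of
a denumerable, irreducible transition probability matrix with exponential return
times, and that the partition can be chosen so that its filtering process has a
unique invariant measure. If $Y$ is totally ergodic, then the hidden chain is
geometrically ergodic and the filter is asymptotically stable. No further
hypothesis is needed. The proof also covers the Gibbs states of products of
matrices, for which finite rank is not assumed. As consequences we obtain
finitary codings with exponential tails and strong approximation with a
logarithmic error.

\medskip\noindent
\emph{MSC.} Primary 60J10; Secondary 60G10, 60G35, 37A35.
\end{abstract}

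\section{Introduction}

\subsection{Processes generated by partitions.}
Let $S$ and $\W$ be denumerable (finite or countably infinite) sets, and let $P$
be a transition probability matrix (tr.pr.m) on $S$. Following Kaijser
\cite{Kai11}, we call a family $\M=\{M(a):a\in\W\}$ of nonnegative matrices with
sum $P$ a \textbf{partition} of $P$. For a word $w=a_1\dots a_n$ we write $|w|=n$
and $M(w)=M(a_1)\cdots M(a_n)$. The empty word is $\emptyset$, the $l_1$-norm is
$\|\cdot\|$, and $e^i$ is the $i$-th unit row vector.

Let $Y=\{Y_n,\ n\in\mathbb Z\}$ be a stationary process with values in $\W$, and set
\[
W_n=Y_1\dots Y_n,\qquad p(w)=\Pr[W_{|w|}=w].
\]
Suppose that $P$ is irreducible and positively recurrent, with invariant
probability vector $\pi$. We say that $\M$ \textbf{generates} $Y$ if
\begin{equation}\label{gen}
p(w)=\|\pi M(w)\|\quad\text{for every word } w.
\end{equation}
This means that $Y$ is the second coordinate of a stationary Markov chain
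$\{(X_n,Y_n)\}$ which moves from $(i,a')$ to $(k,a)$ with probability
$(M(a))_{i,k}$. We say that $P$ has \textbf{exponential return times} if the
return time to some state, and hence to every state, has a finite exponential
moment. For aperiodic $P$ this is the same as geometric ergodicity.

\subsection{The filter.}
The conditional distribution of $X_n$ given $W_n$ is a Markov chain on the
probability vectors on $S$. Its transition probability function $\mathbf P_\M$
sends $x$ to $xM(a)/\|xM(a)\|$ with probability $\|xM(a)\|$. It is called
\textbf{asymptotically stable} if $\mathbf P^n_\M(x,\cdot)$ converges weakly to a
probability measure that does not depend on $x$.

In \cite{Kai11} the partition is given, and the question is whether
$\mathbf P_\M$ is asymptotically stable. Here the observed process is given. We
ask whether it is generated by a partition, how fast the hidden chain can be made
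to return, and whether an unstable filter can ever be forced on us by the process
itself.

\subsection{The rank of a process.}
The \textbf{rank} of $Y$ is the rank of the matrix $(p(uv))_{u,v}$, whose rows
and columns are indexed by all words.

\begin{example}\label{ex1}
If (\ref{gen}) holds with $S$ finite, then the rank is at most the number of
states.
\end{example}

\begin{example}\label{ex2}
Let $\Phi_a$, $a\in\W$, be completely positive maps on the $q\times q$ matrices
whose sum preserves the trace and fixes a density matrix $\rho$. The measurement
record, given by
$p(a_1\dots a_n)=\operatorname{tr}\Phi_{a_n}\cdots\Phi_{a_1}(\rho)$, is stationary
and has rank at most $q^2$.
\end{example}

There are processes of finite rank that belong to neither example \cite{FLW}.

\subsection{Previous work.}
Blackwell \cite{Bla} conjectured that the filter of a function of a finite
irreducible chain has only one invariant measure. Counterexamples are given in
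\cite{Kai75} and in Section 11 of \cite{Kai11}. The latter paper proves a
sufficient condition for asymptotic stability on a denumerable state space.
Chigansky and van Handel \cite{CH} then found a necessary and sufficient one.

The problem of describing the functions of Markov chains goes back to Blackwell
and Koopmans \cite{BK} and to Gilbert \cite{Gil}, who introduced the rank. Fox
and Rubin \cite{FR} showed that finite rank does not imply the existence of a
finite hidden chain. They also showed that a letter of finite rank in a
stationary process can be split into denumerably many Markovian states (see also
\cite{Dha}). Thus, for finite rank, the mere existence of a denumerable
representation should be credited to them. We know of no earlier general result
on the return times of such a representation, or on its filter.

For chains with complete connections, regenerative representations were obtained
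by Lalley \cite{Lal} and Berbee \cite{Ber}. They assume that the conditional law
of the next letter depends continuously on the past. This can fail already in
Example \ref{ex1}.

Several of our tools are borrowed. Splitting a fixed piece off a regular density
is the device of \cite{Num} and \cite{Lal}; for a version in dynamics see
\cite{Kor}. Lemma \ref{DF} is an inequality of Doeblin--Fortet type \cite{DF},
and (R2) below is a word-by-word relative of the Lipschitz inequality in
Section 3 of \cite{Kai11}. Using a martingale to show that long matrix products
are nearly of rank one is an idea of Furstenberg, applied to quantum measurements
in \cite{BFPP}. Step 1 in Section \ref{filter} is a form of the conditional
zero--two law of \cite{vH}.

\subsection{The main theorems.}
If $(E,\varrho)$ is a compact metric space, we let $\Lip[E]$ be the space of real
Lipschitz functions on $E$, with the norm
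\[
[\psi]=\sup_x|\psi(x)|+\sup_{x\ne y}|\psi(x)-\psi(y)|/\varrho(x,y).
\]
Given operators $T_a$, $a\in\W$, on $\Lip[E]$, we write
\[
T_{a_1\dots a_n}=T_{a_n}\cdots T_{a_1},\qquad T_\emptyset=I,\qquad \ell_w=T_w1 .
\]

\medskip\noindent
\textbf{Condition R.} \emph{There are a compact metric space $E$, a probability
measure $m$ on $E$, positive linear operators $T_a$ on $\Lip[E]$, points
$b(w)\in E$, a constant $C\geq1$ and numbers $\theta_n\to0$ such that, for all
$\psi\in\Lip[E]$, all words $w$ and all $n$,}
\begin{align}
&\sum_{a\in\W}m(T_a\psi)=m(\psi),\qquad m(\ell_w)=p(w), \tag{R1}\\
&[T_w\psi]\le C\,p(w)\,[\psi], \tag{R2}\\
&\sum_{|w|=n}\bigl[T_w\psi-\psi(b(w))\,\ell_w\bigr]\le\theta_n[\psi]. \tag{R3}
\end{align}

Here $m(\psi)=\int\psi\,dm$. The functions $\ell_w$ may have zeros, and no rate is
required of $\theta_n$. Recall that $Y$ is \emph{totally ergodic} if it is ergodic
under every positive power of the shift. This holds, for instance, if $Y$ is
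mixing.

\begin{theorem}\label{main}
Let $Y$ be stationary and ergodic, and let Condition R hold. Then there are a
denumerable set $S$, an irreducible tr.pr.m $P$ on $S$ and a partition $\M$ of $P$
such that:

\smallskip\noindent
a) $P$ has exponential return times and $\M$ generates $Y$;

\smallskip\noindent
b) $\mathbf P_\M$ has exactly one invariant probability measure;

\smallskip\noindent
c) if $Y$ is totally ergodic, then $P$ is aperiodic and $\mathbf P_\M$ is
asymptotically stable.
\end{theorem}

\begin{theorem}\label{rank}
Every stationary process of finite rank satisfies Condition R. Hence the
conclusions of Theorem \ref{main} hold for every stationary, ergodic process of
finite rank.
\end{theorem}

\subsection{Exceptional cases.}
By Example \ref{ex1}, Theorem \ref{rank} applies to the output of every partition
of a finite irreducible tr.pr.m, including all counterexamples to Blackwell's
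conjecture. The failure of that conjecture is therefore never a property of the
observed process. It disappears after a change of hidden chain.

The theorems have limits. By the example in \cite{FR}, the set $S$ cannot in
general be taken finite. Condition R cannot be replaced by a strong mixing
property alone, because of the example of Berbee and Bradley \cite{BB}. We prove
only that Condition R is sufficient, and we do not characterize all processes
generated by partitions.

\subsection{The plan of the paper.}
Section \ref{basic} contains three consequences of Condition R. In Section
\ref{split} we describe a splitting procedure and prove that the mass it leaves
behind decays exponentially. In Section \ref{part} we turn the procedure into a
partition. In Section \ref{filter} we study its filter and complete the proof of
Theorem \ref{main}. Section \ref{onR} contains the proof of Theorem \ref{rank},
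Section \ref{gibbs} treats matrix Gibbs states, and Section \ref{cons} collects
some consequences.

\section{Some basic lemmas.}\label{basic}
Condition R is assumed from here to the end of Section \ref{filter}. Note that
$T_w=0$ if $p(w)=0$, by (R2). Write $U_n=Y_{-n+1}\dots Y_0$.

\begin{lemma}\label{xi}
The points $b(W_n)$ converge in probability to a random point $\xi\in E$, which is
a function of $Y_1,Y_2,\dots$. For $\psi\in\Lip[E]$ and $|w|=n$,
\begin{gather}
m(T_w\psi)=\Ex[\psi(\xi);\,W_n=w],\label{dens}\\
\Pr[U_n=w\mid Y_1,Y_2,\dots]=\ell_w(\xi).\label{back}
\end{gather}
In particular $\xi$ has distribution $m$.
\end{lemma}

\begin{proof}
By (R1) and positivity, $F_n=m(T_{W_n}\psi)/p(W_n)$ is a martingale bounded by
$\sup|\psi|$. By (R3),
\[
\Ex\,|F_n-\psi(b(W_n))|\le\theta_n[\psi].
\]
Hence $\psi(b(W_n))$ converges in mean. Let $\psi$ run through the distances to
the points of an arbitrarily fine finite net in $E$. It follows that $b(W_n)$ is a
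Cauchy sequence in probability. Call its limit $\xi$. Then $F_n\to\psi(\xi)$,
which gives (\ref{dens}). Finally
\[
p(wv)=m(T_v\ell_w)=\Ex[\ell_w(\xi);\,W_{|v|}=v]
\]
for every word $v$, and this is (\ref{back}).
\end{proof}

\begin{lemma}\label{DF}
If $\psi\in\Lip[E]$ and $\psi\ge0$, then
\[
\sum_{|w|=n}[T_w\psi]\le 2C\theta_n[\psi]+C\,m(\psi).
\]
\end{lemma}

\begin{proof}
Set $r_w=T_w\psi-\psi(b(w))\ell_w$. Integration gives
$\psi(b(w))p(w)\le m(T_w\psi)+[r_w]$. Since $[\ell_w]\le Cp(w)$, we get
\[
[T_w\psi]\le(1+C)[r_w]+C\,m(T_w\psi).
\]
Now sum over $w$ and use (R1) and (R3).
\end{proof}

\begin{lemma}\label{Lam}
The variables $\Lambda_n=\ell_{U_n}(\xi)/p(U_n)$ converge almost surely to a
finite limit $\Lambda$, and $\Pr[\Lambda\ge1]>0$.
\end{lemma}

\begin{proof}
By (\ref{back}) and (R2) we have $0<\Lambda_n\le C$ almost surely. Given $U_n=w$
and $Y_1,Y_2,\dots$, the conditional mean of $1/\Lambda_{n+1}$ is at most
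$\sum_a p(aw)/\ell_w(\xi)=1/\Lambda_n$. Thus $1/\Lambda_n$ is a supermartingale
that starts at $1$ and is bounded below by $1/C$. It converges, and
$\Ex[1/\Lambda]\le1$ by Fatou's lemma.
\end{proof}

\section{A splitting procedure.}\label{split}
Set $\delta=1/(4C^2)$. Choose a finite partition of unity $\{g_j\}$ on $E$,
consisting of nonnegative Lipschitz functions whose closed supports $E_j$ have
diameter at most $\delta$. Let $J$ be the set of indices with $m(g_j)>0$. Then
\begin{equation}\label{unity}
\sum_{j\in J}g_j=1\quad m\text{-almost everywhere}.
\end{equation}
Set $L=\max_{j\in J}[g_j]/m(g_j)$. For nonnegative $\psi\in\Lip[E]$ define
\[
\kappa_j(\psi)=\tfrac12\min_{E_j}\psi,\qquad
Q\psi=\sum_{j\in J}\kappa_j(\psi)\,g_j .
\]
The map $Q$ is not linear. It satisfies
\begin{gather}
0\le Q\psi\le\psi/2,\label{Q1}\\
[Q\psi]\le L\,m(Q\psi),\label{Q2}\\
m(\psi)\le2m(Q\psi)+\delta[\psi].\label{Q3}
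\end{gather}
Indeed, (\ref{Q2}) follows from the definition of $L$. For the other two, multiply
the inequalities $2\kappa_j(\psi)\le\psi\le2\kappa_j(\psi)+\delta[\psi]$, which
hold on $E_j$, by $g_j$. Then sum over $j\in J$ and use (\ref{unity}).

We now start from a function $g_j$ and alternately apply an operator $T_a$ and
remove the part selected by $Q$. Thus, for $j\in J$, words $w$ and letters $a$, we
define
\[
\psi_{j,\emptyset}=g_j,\qquad
\varphi_{j,wa}=T_a\psi_{j,w},\qquad
\psi_{j,wa}=\varphi_{j,wa}-Q\varphi_{j,wa}.
\]
By (\ref{Q1}) all these functions are nonnegative, and for every nonempty word $v$
\begin{equation}\label{sandwich}
2^{-|v|}\,T_v\psi_{j,w}\le\psi_{j,wv}\le\varphi_{j,wv}\le T_v\psi_{j,w}.
\end{equation}
The total mass and the total norm that remain after $n$ steps are
\[
m_n=\sum_{j\in J}\sum_{|w|=n}m(\psi_{j,w}),\qquad
\Gamma_n=\sum_{j\in J}\sum_{|w|=n}[\psi_{j,w}] .
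\]
Clearly $m_n\le\Gamma_n$. By (R1),
\begin{equation}\label{loss}
m_n-m_{n+1}=\sum_{j\in J}\sum_{|w|=n+1}m(Q\varphi_{j,w})\ \ge 0 .
\end{equation}

The next proposition is the central estimate. A removal makes the remainder less
regular, but only in proportion to the mass removed. A suitable combination of
norm and mass therefore contracts, however slowly $\theta_n$ tends to zero.

\begin{proposition}\label{decay}
There are constants $C_1$ and $c>0$ such that $m_n\le C_1e^{-cn}$ for all $n$.
\end{proposition}

\begin{proof}
By (R2) we have $\sum_j\sum_{|w|=n+1}[\varphi_{j,w}]\le C\Gamma_n$. Together with
(\ref{Q2}) and (\ref{loss}) this shows, by induction, that every $\Gamma_n$ is
finite. Summing (\ref{Q3}) over the functions $\varphi_{j,w}$ with $|w|=n+1$ gives
\begin{equation}\label{mass}
m_n\le2(m_n-m_{n+1})+C\delta\,\Gamma_n .
\end{equation}

Choose $N\geq1$ with $2C\theta_N\le1/4$. For $v=a_1\dots a_N$, iteration of the
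definition gives
\[
\psi_{j,wv}=T_v\psi_{j,w}-\sum_{k=1}^N
T_{a_{k+1}\dots a_N}\,Q\varphi_{j,wa_1\dots a_k}.
\]
Take norms and sum over $j$, over $|w|=n$ and over $|v|=N$. By Lemma \ref{DF} the
first term contributes at most $\Gamma_n/4+Cm_n$. By (R2), (\ref{Q2}) and
(\ref{loss}), the $k$-th term of the sum contributes at most
$CL(m_{n+k-1}-m_{n+k})$. Hence
\[
\Gamma_{n+N}\le\tfrac14\Gamma_n+Cm_n+CL\,(m_n-m_{n+N}).
\]
Insert (\ref{mass}) and recall that $C^2\delta=1/4$. With $H=C(L+2)$ we obtain
\[
\Gamma_{n+N}\le\tfrac12\Gamma_n+H\,(m_n-m_{n+N}).
\]
Now put $t_n=\Gamma_n+Hm_n$. Since $t_n\le(1+H)\Gamma_n$, it follows that
\[
t_{n+N}\le t_n-\tfrac12\Gamma_n\le\Bigl(1-\frac1{2+2H}\Bigr)t_n .
\]
As $m_n$ is nonincreasing and $m_n\le t_n$, the proposition follows.
\end{proof}

\section{The construction of the partition.}\label{part}
Let
\[
S_0=\{(j,w):\ j\in J,\ m(\psi_{j,w})>0\}.
\]
We call the states $(j,\emptyset)$ \emph{roots}. By (\ref{sandwich}) and
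(\ref{dens}), if $(j,wv)\in S_0$ then $(j,w)\in S_0$. For $i=(j,w)\in S_0$ set
$h_i=\psi_{j,w}/m(\psi_{j,w})$, and define row $i$ of the matrix $M_0(a)$ by
\[
(M_0(a))_{i,(j,wa)}=\frac{m(\psi_{j,wa})}{m(\psi_{j,w})},\qquad
(M_0(a))_{i,(k,\emptyset)}=\frac{\kappa_k(\varphi_{j,wa})\,m(g_k)}{m(\psi_{j,w})},
\quad k\in J .
\]
The first entry is omitted if $(j,wa)\notin S_0$. All other entries are zero.

\begin{lemma}\label{rows}
For all $i\in S_0$ and all words $v$,
\begin{equation}\label{future}
\|e^iM_0(v)\|=m(T_vh_i)=\Ex[h_i(\xi);\,W_{|v|}=v].
\end{equation}
In particular $P_0=\sum_aM_0(a)$ is a tr.pr.m. Moreover, for $k\in J$ and
$v\ne\emptyset$,
\begin{equation}\label{reach}
(M_0(v))_{i,(k,\emptyset)}>0\quad\text{if } T_vh_i>0 \text{ on } E_k .
\end{equation}
\end{lemma}

\begin{proof}
By construction,
\[
T_ah_i=\sum_{l\in S_0}(M_0(a))_{i,l}\,h_l+z .
\]
The sum is finite, and $z$ is a nonnegative function with $m(z)=0$, which accounts
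for the omitted entry. By (\ref{dens}), $m(T_vz)=0$ for all $v$. Since
$T_{av}=T_vT_a$, the first equality in (\ref{future}) follows by induction on
$|v|$. The second is (\ref{dens}).

Now let $i=(j,w)$ and let $T_vh_i>0$ on the compact set $E_k$. Then
$\kappa_k(\varphi_{j,wv})>0$ by (\ref{sandwich}). Hence $m(\varphi_{j,wv})>0$, and
$(j,wv')\in S_0$ for every proper prefix $v'$ of $v$. The path through these states
that ends with a jump to $(k,\emptyset)$ has the positive weight
$\kappa_k(\varphi_{j,wv})m(g_k)/m(\psi_{j,w})$.
\end{proof}

\begin{proposition}\label{parta}
If $Y$ is ergodic, then $P_0$ has a closed irreducible class $S$ with the following
properties. The restriction $P$ of $P_0$ to $S$ has exponential return times, and
the restrictions $M(a)$ of the matrices $M_0(a)$ form a partition $\M$ that
generates $Y$.
\end{proposition}

\begin{proof}
Let $\tau\geq1$ be the first positive time at which the chain is at a root. Started
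at $(j,\emptyset)$, the chain satisfies
\[
\Pr[\tau>n]=\sum_{|w|=n}m(\psi_{j,w})/m(g_j)\le m_n/m(g_j).
\]
By Proposition \ref{decay} there are $t>0$ and $C_2$ such that
$\Ex[e^{t\tau}]\le C_2$ from every root.

The successive visits to the roots form a Markov chain on a finite set. Each of its
recurrent classes, together with the states accessible from it, is a closed
irreducible class for $P_0$. Call these classes $S_1,\dots,S_R$. From any root the
chain enters one of them almost surely.

Let $o$ be a root in one of these classes. The number $N_o$ of excursions from the
set of roots that are needed to return to $o$ has a geometric tail. For every $k$,
the return time $\tau_o$ satisfies
\[
\Pr[\tau_o>n]\le\Pr[N_o>k]+C_2^{\,k}e^{-tn}.
\]
Taking $k$ to be the integer part of a small multiple of $n$, we see that every
class $S_r$ has exponential return times. Let $\pi_r$ be its invariant probability
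vector.

Let $\nu$ be the probability vector that gives mass $m(g_j)$ to the root
$(j,\emptyset)$. By (\ref{future}) and (\ref{unity}), $\|\nu M_0(w)\|=p(w)$. Since
$Y$ is stationary,
\[
\|\nu P_0^{\,k}M_0(w)\|=\sum_{|u|=k}p(uw)=p(w)\quad\text{for all }k .
\]
The Ces\`aro means of $\nu P_0^k$ converge in $l_1$ to a convex combination
$\sum_rc_r\pi_r$. Therefore
\[
p(w)=\sum_rc_r\|\pi_rM_0(w)\| .
\]
Each function $w\mapsto\|\pi_rM_0(w)\|$ is the law of a stationary process, and an
ergodic law is extreme among stationary laws. Hence any class $S_r$ with $c_r>0$
will do.
\end{proof}

\section{The proof of Theorem \ref{main}.}\label{filter}
Part a) is Proposition \ref{parta}. Let $\{(X_n,Y_n),\ n\in\mathbb Z\}$ be the
stationary chain of the partition obtained there. Set
\[
\F=\sigma(Y_n:n\in\mathbb Z),\qquad \F^-=\sigma(Y_n:n\le0),
\]
\[
Z^{\min}=\Pr[X_0\in\cdot\mid\F^-],\qquad
Z^{\max}=\Pr\Bigl[X_0\in\cdot\Bigm|\bigcap_n\bigl(\F^-\vee\sigma(X_k:k\le-n)\bigr)\Bigr].
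\]
We use the following part of Theorem 3.1 in \cite{CH}. It holds for every partition
of an irreducible, positively recurrent tr.pr.m on a denumerable set.

\medskip\noindent
\emph{If $Z^{\max}=Z^{\min}$ almost surely, then $\mathbf P_\M$ has a unique
invariant probability measure. If in addition $P$ is aperiodic, then
$\mathbf P_\M$ is asymptotically stable.}

\medskip
We write $\xi^{(n)}$ and $\Lambda^{(n)}$ for $\xi$ and $\Lambda$ evaluated on the
shifted sequence $\{Y_{n+k}\}_k$. By (\ref{future}), given $X_n=k$, the law of
$Y_{n+1},Y_{n+2},\dots$ has density $h_k(\xi^{(n)})$ with respect to the stationary
law. Hence $h_{X_0}(\xi)>0$ almost surely, and Bayes' formula gives
\begin{equation}\label{bayes}
\Pr[X_n=k\mid \F,\ X_l,\,l\le0]=
\frac{(M(W_n))_{X_0,k}\;h_k(\xi^{(n)})}{\sum_{k'}(M(W_n))_{X_0,k'}\;h_{k'}(\xi^{(n)})}.
\end{equation}
Thus, conditionally on $\F$, the process $X$ is an inhomogeneous Markov chain. We
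first show that any two states compatible with the future observations can be led
to a common state.

\begin{lemma}\label{meet}
Let $i,i'\in S$. Almost surely on the event
$\Omega_0=\{h_i(\xi)>0,\ h_{i'}(\xi)>0\}$ there are $n\geq1$ and $k\in S$ such that
\[
(M(W_n))_{i,k}>0,\qquad (M(W_n))_{i',k}>0,\qquad h_k(\xi^{(n)})>0 .
\]
\end{lemma}

\begin{proof}
Set $\lambda_n=\ell_{W_n}/p(W_n)$, so that $[\lambda_n]\le C$. For $n\geq1$ let
$\Omega_n$ be the event that $\lambda_n(\xi^{(n)})\ge3/4$ and that, for both
$h=h_i$ and $h=h_{i'}$,
\begin{equation}\label{close}
\bigl[\,T_{W_n}h/p(W_n)-h(b(W_n))\,\lambda_n\bigr]<\tfrac12\,h(b(W_n)).
\end{equation}
The left side of (\ref{close}) tends to zero in mean, by (R3). The right side tends
to $h(\xi)/2$ in probability, by Lemma \ref{xi}. The difference
$\lambda_n(\xi^{(n)})-\Lambda^{(n)}$ has the same distribution as
$\Lambda_n-\Lambda$, so it tends to zero in probability. Consequently
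\[
\Pr\bigl[(\Omega_0\cap\{\Lambda^{(n)}\ge1\})\setminus\Omega_n\bigr]\to0 .
\]
Apply this at the times $n+1,\dots,n+R$ and let $n\to\infty$. By stationarity,
\[
\Pr\Bigl[\Omega_0\setminus\bigcup_{n\geq1}\Omega_n\Bigr]
\le\Pr[\Lambda^{(1)}<1,\dots,\Lambda^{(R)}<1].
\]
The right side tends to zero as $R\to\infty$, by Lemma \ref{Lam} and ergodicity.
So, almost surely on $\Omega_0$, some $\Omega_n$ with $n\geq1$ occurs.

Suppose that $\Omega_n$ occurs. By (\ref{unity}) there is almost surely a $j\in J$
with $g_j(\xi^{(n)})>0$. On $E_j$ we have $\lambda_n\ge3/4-C\delta\ge1/2$. By
(\ref{close}), both $T_{W_n}h_i$ and $T_{W_n}h_{i'}$ are then positive on $E_j$.
By (\ref{reach}) we can take $k=(j,\emptyset)$, which belongs to $S$ because $S$ is
closed.
\end{proof}

The remainder of the proof has three steps.

\medskip\noindent
\textbf{Step 1.} We show that the conditioned chain forgets its starting point.
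Let $X'$ be a copy of $X$ that is conditionally independent of $X$ given $\F$. The
triple $(X,X',Y)$ is stationary. Set $\G_k=\F\vee\sigma(X_l,X_l':l\le k)$ and, for
$n\ge k$,
\[
D_{k,n}=\bigl\|\Pr[X_n\in\cdot\mid \F,X_k]-\Pr[X'_n\in\cdot\mid \F,X'_k]\bigr\| .
\]
Given $\F$, the two chains have the same transition matrices. Hence $D_{k,n}$
decreases to a limit $D_k$ as $n\to\infty$, and $D_k=0$ on $\{X_k=X_k'\}$.

By the conditional Markov property and the convexity of the norm,
$D_0\le\Ex[D_k\mid\G_0]$ for $k\geq0$. But $D_k$ and $D_0$ are bounded and have the
same distribution. Equality of the means gives $D_0=\Ex[D_k\mid\G_0]$, and equality
of the second moments then gives $D_k=D_0$ almost surely. Therefore
\[
D_0\cdot\Pr[X_k=X'_k\mid\G_0]=0\quad\text{for every }k\geq1 .
\]
By (\ref{bayes}) and Lemma \ref{meet}, applied to all pairs of states, the second
factor is almost surely positive for some $k$. Thus $D_0=0$. Averaging over $X'_0$
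we obtain
\begin{equation}\label{forget}
\Ex\bigl\|\Pr[X_n\in\cdot\mid \F,X_0]-\Pr[X_n\in\cdot\mid\F]\bigr\|
\le\Ex D_{0,n}\to0 .
\end{equation}

\medskip\noindent
\textbf{Step 2.} We remove the future observations from the conditioning. For a
$\sigma$-field $\mathcal A$ define
\[
\beta_n(\mathcal A)=\Ex\sum_{i,k}\bigl|\Pr[X_{-n}=i,X_0=k\mid\mathcal A]
-\Pr[X_{-n}=i\mid\mathcal A]\,\Pr[X_0=k\mid\mathcal A]\bigr| .
\]
This quantity can be written in two ways:
\begin{align}
\beta_n(\mathcal A)
&=\Ex\bigl\|\Pr[X_0\in\cdot\mid\mathcal A,X_{-n}]-\Pr[X_0\in\cdot\mid\mathcal A]\bigr\|
\label{b1}\\
&=\Ex\bigl\|\Pr[X_{-n}\in\cdot\mid\mathcal A,X_0]-\Pr[X_{-n}\in\cdot\mid\mathcal A]\bigr\|.
\label{b2}
\end{align}
By (\ref{forget}), (\ref{b1}) and stationarity, $\beta_n(\F)\to0$. By the Markov
property, the first conditional distribution in (\ref{b2}) is the same for
$\mathcal A=\F$ as for $\mathcal A=\F^-$. Using stationarity again,
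\[
|\beta_n(\F)-\beta_n(\F^-)|\le
\Ex\bigl\|\Pr[X_0\in\cdot\mid\F]-\Pr[X_0\in\cdot\mid Y_l,\,l\le n]\bigr\| ,
\]
which tends to zero by martingale convergence. Thus $\beta_n(\F^-)\to0$.

The distribution $\Pr[X_0\in\cdot\mid\F^-,X_{-n}]$ does not change if we also
condition on all $X_k$ with $k<-n$. So it converges to $Z^{\max}$, by the reversed
martingale theorem. From (\ref{b1}) we conclude that $Z^{\max}=Z^{\min}$ almost
surely. This proves b).

\medskip\noindent
\textbf{Step 3.} Let $Y$ be totally ergodic, and let $P$ have period $r$. By Lemma
\ref{meet}, $X_0$ and $X_0'$ almost surely lie in the same cyclic class. They are
conditionally independent and identically distributed given $\F$, so this class is
almost surely a function of $Y$. The event that it equals a given class has
probability $1/r$ and is invariant under the $r$-th power of the shift. Hence
$r=1$, and c) follows from Step 2 and the quoted theorem. \qed

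\section{On Condition R.}\label{onR}
We first prove an estimate that will be used both here and in the next section.
Its point is that a map may expand strongly where the weight attached to it is
small.

\begin{lemma}\label{holder}
Let $(E,d)$ be a compact metric space of diameter at most $1$. Let $s>0$, set
$\alpha=\min(s,1)/2$, and define $\Lip[E]$ by means of the metric
$\varrho=d^{\alpha}$. Let $\lambda:E\to[0,1]$, $f:\{\lambda>0\}\to E$, $b\in E$ and
$\varepsilon\ge0$ satisfy
\[
|\lambda(x)-\lambda(y)|\le d(x,y),\quad
\lambda(x)\,d(f(x),b)\le\varepsilon,\quad
\lambda(x)\lambda(y)\,d(f(x),f(y))\le2\varepsilon\, d(x,y)
\]
wherever these expressions are defined. For $\psi\in\Lip[E]$ set
$r=\lambda^s\,(\psi\circ f-\psi(b))$, with $r=0$ where $\lambda=0$. Then
\[
[\lambda^s]\le s+2,\qquad [r]\le(s+4)\,\varepsilon^{\alpha}[\psi].
\]
\end{lemma}

\begin{proof}
Note that $s\ge2\alpha$ and $\lambda\le1$. Where $\lambda>0$ we have
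$|r|\le[\psi]\lambda^s(\varepsilon/\lambda)^\alpha\le[\psi]\varepsilon^\alpha$.

Let $\lambda(x)\ge\lambda(y)$ and $\lambda(x)>0$, and set $t=d(x,y)$. For
$0\le u\le1$ we have $1-(1-u)^s\le(s+1)u^\alpha$. Taking
$u=1-\lambda(y)/\lambda(x)$ gives
\[
\lambda(x)^s-\lambda(y)^s\le(s+1)\,t^\alpha\lambda(x)^{s-\alpha}.
\]
This proves the first assertion. Next write
\[
r(x)-r(y)=(\lambda(x)^s-\lambda(y)^s)\bigl(\psi(f(x))-\psi(b)\bigr)
+\lambda(y)^s\bigl(\psi(f(x))-\psi(f(y))\bigr),
\]
where the last term is absent if $\lambda(y)=0$. In absolute value the first term is
at most $(s+1)[\psi](\varepsilon t)^\alpha\lambda(x)^{s-2\alpha}$, and the second is
at most $[\psi](2\varepsilon t)^\alpha\lambda(y)^{s-2\alpha}$. Their sum is at most
$(s+3)[\psi]\varepsilon^\alpha\varrho(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Let $Y$ have rank $q$.

\medskip\noindent
\textbf{Step 1.} We set up a linear representation. Choose words
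$u_1=\emptyset,u_2,\dots,u_q$ such that the functions $v\mapsto p(u_iv)$ form a
basis of the row space of $(p(uv))$. Let $c(v)$ be the column vector with
coordinates $p(u_iv)$. These vectors span $\mathbb R^q$. For each word $w$ there is
a unique $q\times q$ matrix $A(w)$ such that
\[
c(wv)=A(w)c(v)\quad\text{for all }v,
\]
and $A(ww')=A(w)A(w')$. Write $|\cdot|$ for the maximum norm on $\mathbb R^q$ and
for the corresponding operator norm.

Let $\mathcal C$ be the closed convex cone generated by the vectors $c(v)$. Every
$A(w)$ maps $\mathcal C$ into itself. By stationarity $0\le p(u_iv)\le p(v)$. Hence
$0\le(x)_i\le(x)_1=|x|$ for $x\in\mathcal C$. The set
\[
E=\{x\in\mathcal C:|x|=1\}
\]
is therefore compact, and it has diameter at most $1$ for $d(x,y)=|x-y|$. We give it
the metric $\varrho=d^{1/2}$. For a function $\psi$ on $E$, let $\Psi$ be its
extension to $\mathcal C$ that is homogeneous of degree one, and set
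\[
T_w\psi(x)=\Psi(A(w)x).
\]
Then $T_{wa}=T_aT_w$ and $\ell_w(x)=(A(w)x)_1$. Put $b(w)=c(w)/p(w)\in E$. If
$p(w)=0$, then $c(w)=0$ and $A(w)=0$, and we choose $b(w)\in E$ arbitrarily.

\medskip\noindent
\textbf{Step 2.} We verify (R1). Since $\sum_ac(wa)=c(w)$, the sequence $b(W_n)$ is a
bounded martingale. Let $m$ be the distribution of its limit. For continuous $\psi$
the function $T_w\psi$ is continuous, and
\[
m(T_w\psi)=\lim_{k\to\infty}\sum_{|v|=k}p(v)\,T_w\psi(b(v))
=\lim_{k\to\infty}\sum_{|v|=k}\Psi(c(wv)).
\]
For $\psi=1$ this equals $p(w)$. In general the last sum is bounded by
$p(w)\sup|\psi|$. We may therefore sum over $w=a\in\W$ under the limit, and this gives
$\sum_am(T_a\psi)=m(\psi)$.

\medskip\noindent
\textbf{Step 3.} We show that $A(w)$ is nearly of rank one on average. Choose
$v_1,\dots,v_q$ such that the vectors $c(v_j)$ form a basis. There is a constant $C_0$
such that $|G|\le C_0\max_j|Gc(v_j)|$ for all $q\times q$ matrices $G$. Since
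$|A(w)c(v_j)|=p(wv_j)\le p(w)$,
\begin{equation}\label{normA}
|A(w)|\le C_0\,p(w).
\end{equation}
Define the matrix $G(w)$ by $G(w)x=A(w)x-(A(w)x)_1\,b(w)$. Then
$|G(w)|\le2C_0p(w)$ and
\[
G(w)c(v)=p(wv)\,\bigl(b(wv)-b(w)\bigr).
\]
By martingale convergence,
\begin{equation}\label{normG}
\sum_{|w|=n}|G(w)|\le C_0\sum_{j=1}^q\Ex\,\bigl|b(W_{n+|v_j|})-b(W_n)\bigr|\ \to\ 0 .
\end{equation}

\medskip\noindent
\textbf{Step 4.} We verify (R2) and (R3). Fix $w$ with $p(w)>0$, and set
\[
\lambda=\frac{\ell_w}{C_0p(w)},\qquad f(x)=\frac{A(w)x}{\ell_w(x)},\qquad
G=\frac{G(w)}{C_0p(w)},\qquad \varepsilon(w)=|G|\le2 .
\]
By (\ref{normA}), $0\le\lambda\le1$ and $|\lambda(x)-\lambda(y)|\le|x-y|$ on $E$.
Furthermore
\[
\lambda(x)\bigl(f(x)-b(w)\bigr)=Gx,
\]
\[
\lambda(x)\lambda(y)\bigl(f(x)-f(y)\bigr)=\lambda(y)\,G(x-y)+(\lambda(y)-\lambda(x))\,Gy .
\]
So Lemma \ref{holder} applies with $s=1$. It gives $[\ell_w]\le3C_0p(w)$ and
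\[
[T_w\psi-\psi(b(w))\ell_w]\le5C_0\,p(w)\,\varepsilon(w)^{1/2}[\psi].
\]
Hence $T_w$ maps $\Lip[E]$ into itself, and (R2) holds. By the Cauchy--Schwarz
inequality, (R3) holds with
\[
\theta_n=5\Bigl(C_0\sum_{|w|=n}|G(w)|\Bigr)^{1/2},
\]
which tends to zero by (\ref{normG}).
\end{proof}

\section{Matrix Gibbs states.}\label{gibbs}
Let $\W$ be finite, and let $V_a$, $a\in\W$, be invertible real $q\times q$ matrices,
$q\geq2$. Write $V_w=V_{a_1}\cdots V_{a_n}$. In this section $|\cdot|$ is the
Euclidean norm. Assume that no finite union of nonzero proper subspaces is invariant
under all $V_a$. Assume also that some $V_w$ has a simple eigenvalue whose modulus
exceeds that of all its other eigenvalues.

Let $E$ be the projective space, with points represented by unit vectors, and let
$d(x,y)=|x\wedge y|$. Fix $s>0$. We use the following results of Guivarc'h and Le Page
(\cite{GL}, Sections 2 and 3; see also \cite{Pir}).

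\medskip\noindent
1) There are a number $k>0$ and a strictly positive function $\zeta$ on $E$, H\"older
continuous with exponent $\min(s,1)$, such that the operators
\[
T_a\psi(x)=\frac{|V_ax|^s\,\zeta(V_ax)}{k\,\zeta(x)}\,\psi(V_ax)
\]
sum to a Markov operator. This operator has a unique invariant probability measure
$m$, and $m$ is not carried by a hyperplane.

\smallskip\noindent
2) The formula $p(w)=m(T_w1)$ defines a stationary, ergodic process. If
$\varepsilon(w)$ is the ratio of the second singular value of $V_w$ to the first, then
$\varepsilon(W_n)\to0$ in probability.

\medskip
Since $m$ is not carried by a hyperplane, $\int|Vx|^s\,m(dx)$ is bounded away from zero
on the compact set $\{V:|V|=1\}$. Thus
\begin{equation}\label{gibbsineq}
C_3^{-1}\,p(w)\le k^{-|w|}\,|V_w|^s\le C_3\,p(w)
\end{equation}
for some constant $C_3$. The process is called the \emph{Gibbs state} of $\{V_a\}$ with
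exponent $s$.

\begin{theorem}
For every $s>0$ the Gibbs state satisfies Condition R, and hence the conclusions of
Theorem \ref{main}.
\end{theorem}

\begin{proof}
Condition (R1) is the invariance of $m$ together with the definition of $p$. Give $E$
the metric $\varrho$ of Lemma \ref{holder}. Fix $w$, let $\lambda(x)=|V_wx|/|V_w|$, let
$f$ be the projective action of $V_w$, and let $b(w)=f(x_0)$, where $\lambda(x_0)=1$.

Decomposing $y$ along $x$ and orthogonally to $x$ shows that
$\lambda(y)\le\lambda(x)+d(x,y)$. Also
\[
\lambda(x)\lambda(y)\,d(f(x),f(y))=|V_wx\wedge V_wy|/|V_w|^2\le\varepsilon(w)\,d(x,y).
\]
Taking $y=x_0$ gives the remaining hypothesis of Lemma \ref{holder}.

Put $\chi=\zeta\cdot(\psi-\psi(b(w)))$. Then $\chi(b(w))=0$ and
$[\chi]\le2[\zeta][\psi]$. Moreover,
\begin{align*}
T_w\psi-\psi(b(w))\ell_w&=k^{-|w|}|V_w|^s\,\zeta^{-1}\,\lambda^s\,(\chi\circ f),\\
\ell_w&=k^{-|w|}|V_w|^s\,\zeta^{-1}
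\bigl(\lambda^s(\zeta\circ f-\zeta(b(w)))+\zeta(b(w))\lambda^s\bigr).
\end{align*}
The norm $[\,\cdot\,]$ is submultiplicative. By Lemma \ref{holder} and
(\ref{gibbsineq}), the norms of these two functions are at most a constant times
$p(w)\varepsilon(w)^\alpha[\psi]$ and a constant times $p(w)$, respectively. Since
$\varepsilon(w)\le1$, this gives (R2). Since $\Ex[\varepsilon(W_n)^\alpha]\to0$, it also
gives (R3).
\end{proof}

\section{Some consequences.}\label{cons}
We use two theorems on a stationary, irreducible, aperiodic Markov chain with
denumerable state space and exponential return times. By Angel and Spinka \cite{AS},
such a chain is a finitary factor of an i.i.d.\ process, with a coding window that has
an exponential tail. By Merlev\`ede and Rio \cite{MR}, the centered partial sums of a
bounded function of the chain can be coupled with a multiple of a Brownian motion so
that the error at time $n$ is almost surely $O(\log n)$.

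\begin{corollary}
Let $Y$ be stationary and totally ergodic, and let it have finite rank or, more
generally, satisfy Condition R.

\smallskip\noindent
a) $Y$ is the stationary version of a concatenation of i.i.d.\ words whose lengths have
an exponential tail.

\smallskip\noindent
b) $Y$ is a finitary factor of an i.i.d.\ process, with a coding window that has an
exponential tail.

\smallskip\noindent
c) For every bounded $u:\W\to\mathbb R$ there are $\sigma\ge0$ and, on a larger
probability space, a Brownian motion $B$ such that
\[
\sum_{k=1}^n\bigl(u(Y_k)-\Ex u(Y_0)\bigr)=\sigma B(n)+O(\log n)\quad\text{almost surely}.
\]

\noindent
d) If $\W$ is finite, then the hidden state has finite entropy, that is,
$-\sum_i(\pi)_i\log(\pi)_i<\infty$.
\end{corollary}

\begin{proof}
Take the partition constructed above. For a), cut the path at the visits of $X$ to a
fixed state.

Next, consider the chain $\{(X_n,Y_n)\}$ on the pairs of positive probability. It is
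irreducible and aperiodic, because $P$ is. If $(M(a))_{i,k}>0$, then each visit of $X$
to $i$ is followed by the pair $(k,a)$ with this fixed probability. So this chain also
has exponential return times, and b) and c) follow from the two quoted theorems.

For d), observe that
\[
(\pi)_{(j,w)}=(\pi)_{(j,\emptyset)}\,m(\psi_{j,w})/m(g_j).
\]
By Proposition \ref{decay}, the length $|w|$ has an exponential tail under $\pi$. It
therefore has finite mean and finite entropy. Given $|w|=n$, there are at most
$|J|\,|\W|^n$ possible states, and d) follows.
\end{proof}

In particular, a mixing measurement record as in Example \ref{ex2}, with finitely many
outcomes, can be reproduced exactly by a classical stationary Markov source whose memory
has finite entropy. In general that memory cannot be a finite set \cite{FLW}.

\end{document}
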